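\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=purple, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Bim}{{\sf Bim}}
\newcommand{\Hilb}{{\sf Hilb}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
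\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\tt arXiv:#1}}

\begin{document}
\title{Finite depth objects in the commutant of a fusion category via free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a hyperfinite factor of type $\rm II_1$, $\rm II_\infty$, or $\rm III_1$, and let $\cC'$ be the commutant of a unitary fusion category $\cC\subset\Bim(R)$.
Henriques, Penneys, and Tener [arXiv:2307.13822] proved that connected finite depth unitary anchored planar algebras in $Z(\cC)^{\rev}$ are a complete invariant for the finite depth objects of $\cC'$, and that all of them occur.

We give a shorter proof.
One lemma, which identifies the bimodule maps between objects of $\cC'$ with the maps between free modules over the canonical algebra of $Z(\cC)$, replaces the theory of unitary relative tensor products and the tube algebra argument of the original.
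\end{abstract}

\tableofcontents

\section{Introduction}

Throughout this article, $R$ is a hyperfinite factor of type $\rm II_1$, $\rm II_\infty$, or $\rm III_1$, and $\cC$ is a unitary fusion category sitting inside $\Bim(R)$ as a full tensor subcategory.
The bimodules equipped with a unitary half-braiding with $\cC$ form a bicommutant category $\cC'$ \cite{HP17}.
An object $X\in\cC'$ has \emph{finite depth} when it generates a fusion subcategory of $\cC'$, and it is \emph{symmetrically self-dual} when there is a unitary $r:X\to\bar X$ with $\bar r^*=r$.
Its \emph{conjugacy class} consists of the objects isomorphic to $UXU^{-1}$ for some invertible $U\in\cC'$.

For trivial $\cC$, work of Popa, Izumi, and Tomatsu shows that such objects are classified by planar algebras.
Henriques, Penneys, and Tener conjectured that anchored planar algebras do the same job in other bicommutant categories \cite[Conj.~1.2]{HPT24}, and they confirmed this for $\cC'$:

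\begin{thmalpha}[\cite{HPT26}]\label{thm:Main}
The center of $\cC'$ is $\Hilb(Z(\cC)^{\rev})$, and the assignment $X\mapsto\cP_X$ of \S\ref{sec:ToAPA} is a bijection
\[
\left\{\parbox{4.6cm}{\centering\rm Finite depth, symm.\\ self-dual objects of $\cC'$}\right\}\Big/\text{\rm conj.}
\ \longleftrightarrow\
\left\{\parbox{6.2cm}{\centering\rm Connected finite depth unitary\\ anchored planar alg.\ in $Z(\cC)^{\rev}$}\right\}\Big/\text{\rm iso.}
\]
\end{thmalpha}

Our purpose is to give a simpler proof.
By \cite{HPT24}, an anchored planar algebra as above amounts to a fusion category $\cM$ in which $Z(\cC)^{\rev}$ sits fully and centrally, together with a generator.
The problem is to embed $\cM$ in $\cC'$, uniquely up to conjugation.
The proof in \cite{HPT26} applies the Popa--Izumi--Tomatsu theorem to the relative tensor product $\cM\boxtimes_{Z(\cC)}\cC$, and most of that article is spent on this category.
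Its universal property is obtained from a ladder model, and it is shown to be fusion using the $4$-category of braided fusion categories.
A second model, built from anchored planar algebras, supplies the unitary structure.
Full faithfulness requires an analysis of a centralizing structure in one direction, and the representation theory of the tube algebra in the other.

We need none of these steps.
Let $A=\bigoplus_c c\otimes\bar c$ be the canonical algebra of $Z(\cC)$.
Lemma~\ref{lem:Key} and its corollary give an identification, compatible with adjoints,
\[
\big\{\text{bimodule maps }X\to Y\big\}\ \cong\ \big\{A\text{-module maps }X\otimes A\to Y\otimes A\text{ in }\cC'\big\}.
\]
The right hand side still makes sense when $\cC'$ is replaced by an abstract $\cM$.
It defines a category $K\cM$ with the same objects as $\cM$, and we represent this category in $\Bim(R)$.
Its morphisms are morphisms of $\cM$, so there is no inner product to construct and no positivity to check.
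Full faithfulness, in both directions, is read off from the same lemma.

The inputs we share with \cite{HPT26} are the dictionary of \cite{HPT24} (Theorem~\ref{thm:Dictionary}), the Popa--Izumi--Tomatsu theorem (Theorem~\ref{thm:PIT}), and two basic facts about $Z(\cC)$.
The bicommutant theorem of \cite{HP17} enters only in \S\ref{sec:Center}, to name the center of $\cC'$.
No result of \cite{HPT26} is used.

\paragraph{Earlier work.}
The plan of representing a fusion category that contains both $\cC$ and the image of $\cM$ comes from \cite[\S4]{HPT26}, as does the last step of Proposition~\ref{prop:Uniqueness}.
Remark~3.11 of that article notes, following \cite{Row19}, that the relative tensor product has a description by comodules, but the proof there does not use it.
The algebra $A$ is classical \cite{LR95,Mug03}, \cite[Lem.~3.5]{DMNO13}.
Its description by natural transformations is as in \cite{DS07}, and its unitary half-braiding is a case of the one in \cite[\S4]{HP17}.
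Construction~\ref{con:K} is a form of $\alpha$-induction \cite{LR95}; for its connection with relative commutants, see \cite{Kaw19}.
The principle that a dominant tensor functor is a free module functor is developed in \cite{BN11}, and for Kleisli categories in \cite{FLP24}.
What we add is that a unitary form of this principle for $\cC'\to\Bim(R)$, proved directly below, is enough for the whole classification.

\section{Background}

\emph{Tensor category} means $\rm C^*$-tensor category, not necessarily with direct sums or subobjects.
The \emph{completion} of a tensor category is obtained by adding finite direct sums and ranges of projections.
\emph{Tensor functor} means unitary tensor functor.
Associators, unitors, and tensorators are suppressed.
We write $xy$ for the tensor product of two objects and $x$ for $\id_x$.
The space of bimodule maps is denoted $\Hom(X,Y)$, while $\cM(x\to y)$ denotes the morphisms in a category $\cM$.

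We will use transport of structure in the following form.
If the restriction of a tensor functor $G$ to a full tensor subcategory is unitarily monoidally isomorphic to $G_0$, then $G$ is isomorphic to a tensor functor whose restriction equals $G_0$.

\subsection{The commutant category}\label{sec:Commutant}

An object of $\cC'$ is a separable bimodule $X$ with unitaries $e_{X,c}:Xc\to cX$, natural in $c\in\cC$, that satisfy the first identity below.
The second identity defines the tensor product of $\cC'$:
\begin{equation}\label{eq:Hexagon}
e_{X,zc}=(z\otimes e_{X,c})\circ(e_{X,z}\otimes c),
\qquad
e_{XY,c}=(e_{X,c}\otimes Y)\circ(X\otimes e_{Y,c}).
\end{equation}
We denote an object of $\cC'$ and its underlying bimodule by the same letter.
For $X,Y\in\cC'$ and $f\in\Hom(X,Y)$, put
\[
f_c:=e_{Y,c}^*\circ(c\otimes f)\circ e_{X,c}\ :\ Xc\to Yc.
\]
The morphisms of $\cC'$ are the maps $f$ with $f_c=f\otimes c$ for all $c$.
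If $U\in\cC'$ is invertible as a bimodule, then it is invertible in $\cC'$: its inverse carries the half-braiding $U^{-1}\otimes e_{U,c}^*\otimes U^{-1}$.

Let $\cV\subset\cC'$ be the full subcategory of objects whose underlying bimodule lies in $\cC$, with the braiding $e_{w,v}^*:vw\to wv$.
Thus $\cV=Z(\cC)^{\rev}$.
The two facts we need are that $\cV$ is a unitary fusion category, and that every object of $\cC$ is a summand of the underlying bimodule of an object of $\cV$ \cite[\S\S6, 8]{Mug03}.
The second fact has the following consequence.
\begin{enumerate}[label=$(\ast)$]
\item
To give a half-braiding on $X$, it suffices to give unitaries $e_{X,v}:Xv\to vX$ for $v\in\cV$ that are multiplicative in $v$ and natural for \emph{all bimodule maps} $v\to w$.
A bimodule map is a morphism of $\cC'$ as soon as it commutes with these unitaries.
\end{enumerate}
Indeed, the unique extension to $\cC$ is $e_{X,c}=(i^*\otimes X)\circ e_{X,v}\circ(X\otimes i)$, for any isometry $i:c\to v$.

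\subsection{Anchored planar algebras and module tensor categories}

\begin{defn}
An \emph{extension} of $\cV$ is a tensor category $\cM$ containing $\cV$ as a full tensor subcategory, with unitaries $e_{x,v}:xv\to vx$ for $x\in\cM$ and $v\in\cV$.
These are required to be natural in both variables, to satisfy both identities \eqref{eq:Hexagon}, and to be the given half-braidings when $x\in\cV$.
It is a \emph{fusion extension} if $\cM$ is a unitary fusion category.
An \emph{embedding} of extensions is a fully faithful tensor functor $G$ that is the identity on $\cV$ and satisfies $G(e_{x,v})=e_{Gx,v}$.
\end{defn}

An extension comes with a braided functor $\cV\to Z(\cM)$, $v\mapsto(v,e_{-,v}^*)$.
Up to transport of structure, extensions are therefore the module tensor categories over $\cV$ whose action functor $\cV\to\cM$ is fully faithful, and embeddings are the fully faithful functors of module tensor categories.

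The category $\cC'$ is an extension.
The only point to check is that $e_{X,v}$ is a morphism of $\cC'$, and this is the naturality of $e_X$ with respect to the bimodule maps $e_{v,c}$.
Every full tensor subcategory of $\cC'$ containing $\cV$ is then an extension too.

We give each unitary fusion category its canonical spherical structure and conjugation, and write $f^\vee=\bar f^*$.
(For a fusion subcategory of $\cC'$, this is the conjugation inherited from $\cC'$; compare \cite[\S\S2.2--2.4]{HP17}.)
A \emph{real structure}, or symmetric self-duality, on $x$ is a unitary $r:x\to\bar x$ with $r^\vee=r$.
The choice of $r$ will never matter:

\begin{lem}\label{lem:Real}
If $r,s$ are real structures on $x$, then $s=w^\vee\circ r\circ w$ for some unitary $w\in\End(x)$.
\end{lem}
\begin{proof}
The linear anti-automorphism $a\mapsto r^{-1}\circ a^\vee\circ r$ of $\End(x)$ fixes the unitary $u=r^{-1}\circ s$.
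Choose a unitary square root $w$ of $u$ that is a polynomial in $u$.
It is fixed as well, so $w^\vee\circ r\circ w=r\circ w^2=s$.
\end{proof}

A fusion extension is \emph{pointed} by a real object $x$ if $x$ and $\cV$ generate it under tensor products, direct sums, and summands.
Two pointed fusion extensions $(\cM,x)$ and $(\cN,y)$ are \emph{equivalent} if there is an essentially surjective embedding $H:\cM\to\cN$ with $H(x)\cong y$.
By Lemma~\ref{lem:Real}, this isomorphism can be chosen unitary and compatible with the real structures.
We write $\Tr_\cV:\cM\to\cV$ for the right adjoint of the inclusion.

\begin{thm}[{\cite[Thm.~A]{HPT23}, \cite[Thm.~A]{HPT24}}]\label{thm:Dictionary}
For a pointed fusion extension $(\cM,x)$, the objects $\cP[n]=\Tr_\cV(x^{\otimes n})$ form a unitary anchored planar algebra in $\cV$.
This induces a bijection from equivalence classes of pointed fusion extensions to isomorphism classes of connected finite depth unitary anchored planar algebras in $\cV$.
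\end{thm}

This is the connected finite depth case of the cited equivalence.
\emph{Connected} means $\cP[0]\cong1$, which says that the action functor is fully faithful, and \emph{finite depth} means that the module tensor category has finitely many simple objects.
The state and the unitary dual functor that appear in \cite{HPT24} are unique for a fusion category.
We will not need anything else about anchored planar algebras.

\subsection{Representations of unitary fusion categories}

The analytic input is the following theorem, which rests on \cite{Pop90,Pop95,Izu17,Tom21}.

\begin{thm}[{Popa, Izumi, Tomatsu; see \cite[\S3]{HP23}}]\label{thm:PIT}
Let $\cE$ be a unitary fusion category.
\begin{enumerate}[label=(\arabic*)]
\item
There is a fully faithful tensor functor $\cE\to\Bim(R)$.
\item
If $\alpha,\beta$ are two such functors, there are an invertible bimodule $U$ and unitaries $\phi_x:U\alpha(x)\to\beta(x)U$, natural in $x$, such that
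$\phi_{xy}=(\beta(x)\otimes\phi_y)\circ(\phi_x\otimes\alpha(y))$.
\end{enumerate}
\end{thm}

A fully faithful tensor functor into $\Bim(R)$ extends to the completion of its source and remains fully faithful.
So the theorem also holds for every tensor category whose completion is a unitary fusion category.

\section{Free modules over the canonical algebra}

\subsection{The canonical algebra}

All that we use about the algebra $A$ is contained in the next lemma.

\begin{lem}\label{lem:Key}
There are an object $A\in\cV$ and a bimodule map $\eps:A\to1$ with the following properties, for all $X,Y\in\cC'$.
\begin{enumerate}[label=(\arabic*)]
\item
The map $\cC'(X\to YA)\to\Hom(X,Y)$, $g\mapsto(Y\otimes\eps)\circ g$, is bijective.
\item
For $f\in\Hom(X,Y)$, let $\hat f\in\cC'(XA\to YA)$ be the unique morphism with
\begin{equation}\label{eq:Hat}
(Y\otimes\eps)\circ\hat f=f\otimes\eps.
\end{equation}
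Then $(\hat f)^*=\widehat{f^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A:=\bigoplus_{a\in\Irr(\cC)}a\bar a$.
Let $\ev_a:\bar aa\to1$ and $\coev_a:1\to a\bar a$ be the standard duality maps, and $d_a$ the dimension of $a$.
For $a\in\Irr(\cC)$, define $\pi_a:Aa\to a$ to be $d_a^{-1/2}(a\otimes\ev_a)$ on the summand $a\bar aa$, and zero on the others.
By semisimplicity, these maps extend uniquely to a natural family $\pi_c:Ac\to c$, $c\in\cC$.
Put $\eps:=\pi_1$.
For any bimodules $X$ and $Y$, Frobenius reciprocity gives a bijection
\begin{equation}\label{eq:Universal}
\begin{aligned}
\Hom(X,YA)&\ \cong\ \{\text{families }\psi_c:Xc\to Yc\text{ natural in }c\in\cC\},\\
g&\ \mapsto\ \psi_c=(Y\otimes\pi_c)\circ(g\otimes c).
\end{aligned}
\end{equation}
The component of $g$ in $Yb\bar b$ is recovered as $d_b^{1/2}(\psi_b\otimes\bar b)\circ(X\otimes\coev_b)$.

\smallskip\noindent\emph{The half-braiding.}
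Using \eqref{eq:Universal}, define $e_{A,z}:Az\to zA$ for $z\in\cC$ by
\begin{equation}\label{eq:HalfBraidingA}
(z\otimes\pi_c)\circ(e_{A,z}\otimes c)=\pi_{zc}\qquad(c\in\cC).
\end{equation}
It is natural in $z$ because $\pi$ is natural.
It is multiplicative because $e_{A,zz'}$ and $(z\otimes e_{A,z'})\circ(e_{A,z}\otimes z')$ both correspond to the family $\pi_{zz'c}$.

To see that it is unitary, let $t$ run, for each pair $a,b\in\Irr(\cC)$, over a maximal family of isometries $a\to zb$ with orthogonal ranges.
Set
\[
t':=(d_b/d_a)^{1/2}\,(\ev_a\otimes\bar b)\circ(\bar a\otimes t^*\otimes\bar b)\circ(\bar az\otimes\coev_b)\ :\ \bar az\to\bar b.
\]
Bending strands is bijective and preserves the trace norm $\Tr(t^*\circ t)^{1/2}$.
Hence the adjoints of the $t'$ form a maximal family of isometries $\bar b\to\bar az$ with orthogonal ranges.
Substituting $\pi_{zb}=\sum_{a,t}t\circ\pi_a\circ(A\otimes t^*)$ in the formula for the inverse of \eqref{eq:Universal}, we find that $e_{A,z}$ is the composite of two unitaries:
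\[
\bigoplus_a a\bar az\ \xrightarrow{\ a\otimes t'\ }\ \bigoplus_{a,b,t}a\bar b\ \xrightarrow{\ t\otimes\bar b\ }\ \bigoplus_b zb\bar b.
\]
Thus $A\in\cV$.

\smallskip\noindent\emph{Proof of (1).}
Let $g\in\Hom(X,YA)$ correspond to $\psi$.
It is a morphism of $\cC'$ if and only if $e_{YA,z}\circ(g\otimes z)=(z\otimes g)\circ e_{X,z}$ for all $z$.
Applying \eqref{eq:Universal} to both sides and using \eqref{eq:HalfBraidingA}, this condition becomes
\[
(e_{Y,z}\otimes c)\circ\psi_{zc}=(z\otimes\psi_c)\circ(e_{X,z}\otimes c)\qquad(z,c\in\cC).
\]
Taking $c=1$ forces $\psi_z=f_z$, where $f:=\psi_1=(Y\otimes\eps)\circ g$.
Conversely, for any $f\in\Hom(X,Y)$, the family $f_c$ is natural and satisfies the condition by \eqref{eq:Hexagon}.

\smallskip\noindent\emph{Proof of (2).}
By \eqref{eq:HalfBraidingA} we have $(c\otimes\eps)\circ e_{A,c}=\pi_c$, so $(f\otimes\eps)_c=f_c\circ(X\otimes\pi_c)$.
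By the proof of (1), this is the family that corresponds to $\hat f$.
For simple $c$, it is also the family of $\bigoplus_a f_a\otimes\bar a$, by the definition of $\pi_c$.
Therefore $\hat f=\bigoplus_a f_a\otimes\bar a$, and the claim follows from $(f_a)^*=(f^*)_a$.
\end{proof}

Let $\mu:=\hat\eps:AA\to A$, and let $\eta\in\cV(1\to A)$ be the morphism with $\eps\circ\eta=\id_1$.
By \emph{module} we will always mean right $A$-module.

\begin{cor}\label{cor:Algebra}
The triple $(A,\mu,\eta)$ is a commutative algebra in $\cV$, and $\mu^*:A\to AA$ is a module map.
For $X,Y\in\cC'$, the assignment $f\mapsto\hat f$ is a bijection from $\Hom(X,Y)$ onto the set of module maps $XA\to YA$ in $\cC'$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:Key}(1), two morphisms of $\cC'$ with target $A$ agree if they agree after composing with $\eps$.
Associativity and the unit laws then follow from $\eps\circ\mu=\eps\otimes\eps$.
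Naturality of half-braidings gives
\begin{equation}\label{eq:EpsCentral}
(\eps\otimes X)\circ e_{X,A}=X\otimes\eps\qquad(X\in\cC'),
\end{equation}
so $\eps\circ\mu\circ e_{A,A}=\eps\otimes\eps$, and hence $\mu\circ e_{A,A}=\mu$.

As for any algebra, every module map $XA\to YA$ has the form
\begin{equation}\label{eq:Tilde}
\tilde g:=(Y\otimes\mu)\circ(g\otimes A)
\end{equation}
for a unique morphism $g:X\to YA$.
If $f=(Y\otimes\eps)\circ g$, then $(Y\otimes\eps)\circ\tilde g=f\otimes\eps$, that is, $\tilde g=\hat f$.
The bijection now follows from Lemma~\ref{lem:Key}(1).
In particular, $\mu^*=\widehat{\eps^*}$ is a module map.
\end{proof}

\subsection{The category of free modules}

\begin{construction}\label{con:K}
Let $\cM$ be an extension of $\cV$.
The category $K\cM$ has the same objects as $\cM$, and
\[
K\cM(x\to y):=\{\text{module maps }xA\to yA\text{ in }\cM\}.
\]
Composition and adjoints are those of $\cM$, and so is the tensor product of objects.
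The tensor products of $T\in K\cM(x\to y)$ with the identity of $z$ are
\[
z\triangleright T:=z\otimes T,
\qquad
T\triangleleft z:=(y\otimes e_{z,A}^*)\circ(T\otimes z)\circ(x\otimes e_{z,A}).
\]
The functor $J:\cM\to K\cM$ is the identity on objects and sends $g$ to $g\otimes A$.
\end{construction}

Note that $\mu\in K\cM(A\to1)$ and that $K\cV$ is a full subcategory of $K\cM$.
As in \eqref{eq:Tilde}, there is a bijection
\begin{equation}\label{eq:Factor}
\cM(x\to yA)\cong K\cM(x\to y),\qquad g\mapsto\tilde g=(y\triangleright\mu)\circ Jg.
\end{equation}

\begin{lem}\label{lem:K}
Let $\cM$ be an extension of $\cV$.
\begin{enumerate}[label=(\arabic*)]
\item
$K\cM$ is a tensor category, and $J$ is a tensor functor.
\item
An embedding $G:\cM\to\cN$ induces a fully faithful tensor functor $KG:K\cM\to K\cN$ that is the identity on $K\cV$ and satisfies $KG\circ J=J\circ G$.
\item
If $\cM$ is a fusion extension, then the completion of $K\cM$ is a unitary fusion category.
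\end{enumerate}
\end{lem}
\begin{proof}
(1)
The adjoint $\tilde g^*=(g^*\otimes A)\circ(y\otimes\mu^*)$ is a module map by Corollary~\ref{cor:Algebra}, so $K\cM$ is a $\rm C^*$-category.
Let $A$ act on $Az$ by $(\mu\otimes z)\circ(A\otimes e_{z,A})$.
Then $e_{z,A}:zA\to Az$ is a module map, by naturality with respect to $\mu$, and $T\otimes z$ is a module map because $T$ is one.
Hence $T\triangleleft z$ is a module map.

The operations $z\triangleright-$ and $-\triangleleft z$ preserve composition and adjoints, and are trivial for $z=1$.
They commute with each other, $z\triangleright(z'\triangleright T)=zz'\triangleright T$, and $(T\triangleleft z)\triangleleft z'=T\triangleleft zz'$ by \eqref{eq:Hexagon}.
Moreover $z\triangleright Jg=J(z\otimes g)$ and $Jg\triangleleft z=J(g\otimes z)$.
It remains to prove the exchange relation
\[
(y\triangleright S)\circ(T\triangleleft x')=(T\triangleleft y')\circ(x\triangleright S)
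\qquad(T:x\to y,\ S:x'\to y').
\]
By \eqref{eq:Factor}, we may assume that $S=Jg$ or $S=y'\triangleright\mu$.
The first case is the naturality of $e_{-,A}$ with respect to $g$.
In the second case, replacing $T$ by $T\triangleleft y'$ reduces us to $S=\mu$.
Since $\mu\circ e_{A,A}=\mu$ and $T$ is a module map,
\[
(y\otimes\mu)\circ(T\triangleleft A)=(y\otimes\mu)\circ(T\otimes A)\circ(x\otimes e_{A,A})=T\circ(x\otimes\mu).
\]

(2)
Put $KG(T):=G(T)$.
The construction involves only $\mu$ and the unitaries $e_{z,A}$, which $G$ preserves.
Full faithfulness follows from \eqref{eq:Factor}.

(3)
By \eqref{eq:Factor}, the morphism spaces are finite dimensional, and $K\cM(1\to1)\cong\cV(1\to A)\cong\Hom(1,1)=\mathbb C$.
Every object is dualizable, being in the image of $J$.
So the completion is semisimple and rigid, with simple unit.
Each of its simple objects is a summand of one of the finitely many objects $Jx$, $x\in\Irr(\cM)$.
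\end{proof}

For $\cM=\cC'$, the construction simply puts back all the bimodule maps.

\begin{prop}\label{prop:F}
Sending an object to its underlying bimodule, and $\hat f$ to $f$, defines a fully faithful tensor functor $F:K\cC'\to\Bim(R)$.
The composite $F\circ J$ is the forgetful functor, and $F(\mu)=\eps$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:Algebra} and Lemma~\ref{lem:Key}(2), $F$ is bijective on morphism spaces and preserves adjoints.
The characterization \eqref{eq:Hat} shows at once that $\hat f'\circ\hat f=\widehat{f'\circ f}$, that $Z\triangleright\hat f=\widehat{Z\otimes f}$, and that $\hat f=Jf$ if $f$ is a morphism of $\cC'$.
Finally, using \eqref{eq:EpsCentral} twice,
\[
(YZ\otimes\eps)\circ(\hat f\triangleleft Z)=(f\otimes\eps\otimes Z)\circ(X\otimes e_{Z,A})=f\otimes Z\otimes\eps,
\]
so $\hat f\triangleleft Z=\widehat{f\otimes Z}$.
\end{proof}

\section{Classification of finite depth objects in \texorpdfstring{$\cC'$}{C'}}

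\subsection{From objects of \texorpdfstring{$\cC'$}{C'} to anchored planar algebras}\label{sec:ToAPA}

Let $X\in\cC'$ be symmetrically self-dual and of finite depth.
Write $\langle X\rangle$ for the fusion category it generates, and $\cM_X\subset\cC'$ for the full subcategory generated by $X$ and $\cV$.
Since objects of $\cV$ commute with objects of $\cC'$, every object of $\cM_X$ is a sum of summands of the finitely many dualizable objects $Yv$, with $Y\in\Irr\langle X\rangle$ and $v\in\Irr(\cV)$.
So $(\cM_X,X)$ is a pointed fusion extension.
Let $\cP_X$ be its anchored planar algebra, given by Theorem~\ref{thm:Dictionary}.

\begin{lem}\label{lem:Invariance}
If $X$ and $Y$ are conjugate, then $\cP_X\cong\cP_Y$.
\end{lem}
\begin{proof}
Let $Y\cong UXU^{-1}$, and let $H$ be the tensor autoequivalence $U\otimes-\otimes U^{-1}$ of $\cC'$.
The unitaries $\gamma_v:=e_{U,v}\otimes U^{-1}:H(v)\to v$ form a monoidal isomorphism $H|_\cV\cong\id_\cV$.
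For $Z\in\cC'$, expand $e_{UZ,v}=e_{H(Z)U,v}$ in both ways by \eqref{eq:Hexagon}, and tensor with $U^{-1}$.
The result is
\[
(\gamma_v\otimes H(Z))\circ H(e_{Z,v})=e_{H(Z),v}\circ(H(Z)\otimes\gamma_v).
\]
After transport of structure along $\gamma$, the functor $H$ is thus an embedding of extensions.
It restricts to an equivalence $(\cM_X,X)\to(\cM_Y,Y)$.
\end{proof}

\subsection{From anchored planar algebras to objects of \texorpdfstring{$\cC'$}{C'}}

\begin{prop}\label{prop:Existence}
Every fusion extension $\cM$ admits an embedding $G:\cM\to\cC'$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:K}(3) and Theorem~\ref{thm:PIT}(1), there is a fully faithful tensor functor $\alpha:K\cM\to\Bim(R)$.
By Theorem~\ref{thm:PIT}(2), the restrictions of $\alpha$ and $F$ to $K\cV$ are conjugate.
After conjugating $\alpha$ and transporting structure, we may assume that they are equal.

Let $x\in\cM$ and $T\in K\cV(v\to w)$.
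As $T$ is a morphism $vA\to wA$ of $\cV$, we have $(T\otimes x)\circ e_{x,vA}=e_{x,wA}\circ(x\otimes T)$.
Expanding by \eqref{eq:Hexagon}, this reads
\[
(T\triangleleft x)\circ Je_{x,v}=Je_{x,w}\circ(x\triangleright T).
\]
Every bimodule map $v\to w$ is of the form $F(T)=\alpha(T)$.
So the unitaries $\alpha(Je_{x,v}):\alpha(x)v\to v\alpha(x)$ are natural for all bimodule maps, and they are multiplicative in $v$.
By $(\ast)$, they make $\alpha(x)$ into an object $G(x)$ of $\cC'$.
Since $e_{x,v}$ is also natural and multiplicative in $x$, this lifts $\alpha\circ J$ to a tensor functor $G:\cM\to\cC'$.
By construction, $G$ is the identity on $\cV$, and $G(e_{x,v})=e_{Gx,v}$.

It remains to show that $G$ is fully faithful.
For $g\in\cM(x\to yA)$, equation \eqref{eq:Factor} and the identity $\alpha(\mu)=\eps$ give $\alpha(\tilde g)=(Gy\otimes\eps)\circ G(g)$.
In other words, the following square commutes:
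\[
\begin{array}{ccc}
\cM(x\to yA)&\xrightarrow{\quad G\quad}&\cC'(Gx\to(Gy)A)\\[4pt]
{\scriptstyle g\mapsto\tilde g}\ \big\downarrow\qquad&&\qquad\quad\big\downarrow\ {\scriptstyle(Gy\otimes\eps)\circ-}\\[4pt]
K\cM(x\to y)&\xrightarrow{\quad\alpha\quad}&\Hom(Gx,Gy).
\end{array}
\]
The left and bottom arrows are bijections, and so is the right one by Lemma~\ref{lem:Key}(1).
Hence the top arrow is a bijection.
Since $\eta\neq0$, the object $y$ is a summand of $yA$ in $\cM$, so $G$ is bijective on $\cM(x\to y)$ as well.
\end{proof}

\subsection{Uniqueness of embeddings into \texorpdfstring{$\cC'$}{C'}}

\begin{prop}\label{prop:Uniqueness}
Let $G_1,G_2:\cM\to\cC'$ be embeddings of a fusion extension.
There are an invertible object $U\in\cC'$ and unitaries $\phi_x:UG_1(x)\to G_2(x)U$ in $\cC'$, natural and multiplicative in $x\in\cM$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:K}(2) and Proposition~\ref{prop:F}, the tensor functors $F\circ KG_i:K\cM\to\Bim(R)$ are fully faithful, and both restrict to $F$ on $K\cV$.
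Theorem~\ref{thm:PIT}(2) provides an invertible bimodule $U$ and unitaries $\phi_x:UG_1(x)\to G_2(x)U$, multiplicative and natural in $x\in K\cM$.
By $(\ast)$, the maps $e_{U,v}:=\phi_v$ make $U$ an object of $\cC'$, which is then invertible.

Naturality of $\phi$ with respect to $Je_{x,v}$ says that
\[
(e_{G_2x,v}\otimes U)\circ(G_2x\otimes\phi_v)\circ(\phi_x\otimes v)
=(v\otimes\phi_x)\circ(\phi_v\otimes G_1x)\circ(U\otimes e_{G_1x,v}).
\]
By \eqref{eq:Hexagon}, this is the identity $e_{G_2(x)U,v}\circ(\phi_x\otimes v)=(v\otimes\phi_x)\circ e_{UG_1(x),v}$.
So $\phi_x$ is a morphism of $\cC'$.
\end{proof}

\begin{proof}[Proof of the bijection in Theorem~\ref{thm:Main}]
The map $X\mapsto\cP_X$ is well defined on conjugacy classes by Lemma~\ref{lem:Invariance}.

Let $\cP$ be a connected finite depth unitary anchored planar algebra in $\cV$, with pointed fusion extension $(\cM,x)$.
Choose an embedding $G:\cM\to\cC'$ by Proposition~\ref{prop:Existence}, and put $X:=G(x)$.
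As $G$ is fully faithful, $X$ is symmetrically self-dual of finite depth, and $G$ is an equivalence $(\cM,x)\to(\cM_X,X)$.
Hence $\cP\cong\cP_X$, which proves surjectivity.

If $\cP_X\cong\cP_Y$, Theorem~\ref{thm:Dictionary} gives an embedding $H:\cM_X\to\cM_Y\subset\cC'$ with $H(X)\cong Y$.
Applying Proposition~\ref{prop:Uniqueness} to the inclusion $\cM_X\subset\cC'$ and to $H$, we get an invertible $U\in\cC'$ with $UXU^{-1}\cong Y$.
This proves injectivity.
\end{proof}

\subsection{The center of \texorpdfstring{$\cC'$}{C'}}\label{sec:Center}

The remaining assertion of Theorem~\ref{thm:Main} explains why $\cV$ is the right braided category to use.
Let $\Hilb(\cC)\subset\Bim(R)$ and $\Hilb(\cV)\subset\cC'$ be the full subcategories of countable direct sums of objects of $\cC$ and of $\cV$.
They are closed under summands, and half-braidings with $\cC$ extend uniquely to $\Hilb(\cC)$.
The bicommutant theorem \cite[Thm.~A]{HP17} states that $X\mapsto(X,e_{-,X}^*)$ is an equivalence $\Hilb(\cC)\to\cC''$.

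\begin{prop}
The functor $X\mapsto(X,e_{-,X}^*)$ is a braided equivalence $\Hilb(\cV)\to Z(\cC')$.
\end{prop}
\begin{proof}
It is braided by our choice of braiding on $\cV$, and it is fully faithful because $\Hilb(\cV)$ is full in $\cC'$.
Let $(X,\sigma)\in Z(\cC')$.
Forgetting the half-braiding of $X$ with $\cC$ leaves an object of $\cC''$.
So the underlying bimodule of $X$ lies in $\Hilb(\cC)$, and $\sigma=e_{-,X}^*$.
There is then an isometric bimodule map $f:X\to W$ with $W\in\Hilb(\cV)$.
By Proposition~\ref{prop:F}, $\hat f:XA\to WA$ is an isometry in $\cC'$.
Since $X$ is a summand of $XA$ in $\cC'$, we conclude that $X\in\Hilb(\cV)$.
\end{proof}

{\footnotesize
\begin{thebibliography}{DMNO13}

\bibitem[BN11]{BN11}
Alain Brugui\`eres and Sonia Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. IMRN (2011), no.~24, 5644--5705, \arxiv{1006.0569}.

\bibitem[DMNO13]{DMNO13}
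Alexei Davydov, Michael M\"uger, Dmitri Nikshych, and Victor Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177, \arxiv{1009.2117}.

\bibitem[DS07]{DS07}
Brian Day and Ross Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. \textbf{431} (2007), 187--202.

\bibitem[FLP24]{FLP24}
Johannes Flake, Robert Laugwitz, and Sebastian Posur, \emph{Projection formulas and induced functors on centers of monoidal categories}, 2024, \arxiv{2402.10094}.

\bibitem[HP17]{HP17}
Andr\'e Henriques and David Penneys, \emph{Bicommutant categories from fusion categories}, Selecta Math. (N.S.) \textbf{23} (2017), no.~3, 1669--1708, \arxiv{1511.05226}.

\bibitem[HP23]{HP23}
Andr\'e Henriques and David Penneys, \emph{Representations of fusion categories and their commutants}, Selecta Math. (N.S.) \textbf{29} (2023), no.~3, Paper No.~38, \arxiv{2004.08271}.

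\bibitem[HPT23]{HPT23}
Andr\'e Henriques, David Penneys, and James Tener, \emph{Planar algebras in braided tensor categories}, Mem. Amer. Math. Soc. \textbf{282} (2023), no.~1392, \arxiv{1607.06041}.

\bibitem[HPT24]{HPT24}
Andr\'e Henriques, David Penneys, and James Tener, \emph{Unitary anchored planar algebras}, Comm. Math. Phys. \textbf{405} (2024), no.~6, Paper No.~137, \arxiv{2301.11114}.

\bibitem[HPT26]{HPT26}
Andr\'e Henriques, David Penneys, and James Tener, \emph{Classification of finite depth objects in bicommutant categories via anchored planar algebras}, Comm. Math. Phys. \textbf{407} (2026), Paper No.~68, \arxiv{2307.13822}. Our references are to the arXiv version.

\bibitem[Izu17]{Izu17}
Masaki Izumi, \emph{A Cuntz algebra approach to the classification of near-group categories}, Proc. Centre Math. Appl. Austral. Nat. Univ., vol.~46, 2017, pp.~222--343, \arxiv{1512.04288}.

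\bibitem[Kaw19]{Kaw19}
Yasuyuki Kawahigashi, \emph{The relative Drinfeld commutant of a fusion category and $\alpha$-induction}, Int. Math. Res. Not. IMRN (2019), \arxiv{1706.06816}.

\bibitem[LR95]{LR95}
Roberto Longo and Karl-Henning Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. \textbf{7} (1995), no.~4, 567--597.

\bibitem[M\"ug03]{Mug03}
Michael M\"uger, \emph{From subfactors to categories and topology. II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra \textbf{180} (2003), no.~1--2, 159--219, \arxiv{math/0111205}.

\bibitem[Pop90]{Pop90}
Sorin Popa, \emph{Classification of subfactors: the reduction to commuting squares}, Invent. Math. \textbf{101} (1990), no.~1, 19--43.

\bibitem[Pop95]{Pop95}
Sorin Popa, \emph{Classification of subfactors and their endomorphisms}, CBMS Regional Conference Series in Mathematics, vol.~86, 1995.

\bibitem[Row19]{Row19}
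Mitchell Rowett, \emph{Monoidal ladder categories}, thesis, 2019.

\bibitem[Tom21]{Tom21}
Reiji Tomatsu, \emph{Centrally free actions of amenable $\rm C^*$-tensor categories on von Neumann algebras}, Comm. Math. Phys. \textbf{383} (2021), no.~1, 71--152, \arxiv{1812.04222}.

\end{thebibliography}
}
\end{document}
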